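\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\title{Information Percolation with General Search Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when stationary equilibria exist in the information percolation
model of Duffie, Malamud, and Manso, whose existence theorem is for
proportional search costs. Let effort range over $[c_L,c_H]$, with $c_L>0$, and
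let $\eta$ be the entry rate. An equilibrium exists for every convex cost if and
only if $\sqrt\eta$ is at least the harmonic mean of $c_L$ and $c_H$. The same
condition is exact for concave costs, and even for proportional costs.
A pure equilibrium exists for every cost, convex or not, if and only if
$c_H<2c_L$ and $\eta$ is at least a second explicit threshold. In that case one
equilibrium is best for all agents. If agents may randomize and some may be
perfectly informed, an equilibrium exists for all costs and all parameters.
\end{abstract}

\section{Introduction}

We study the existence of equilibrium in a large population whose members pay to
search for one another and pool their signals when they meet. The model is
that of Duffie, Malamud, and Manso (2009), henceforth DMM. Their main theorem
says that if the cost of search is proportional to effort, then some trigger
policy is an equilibrium: agents use the highest effort $c_H$ until they have
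enough signals, and the lowest effort $c_L$ afterward. Their proof uses the fact
that a higher trigger improves the information offered by the population. They
also show that a general increase in effort need not do so. Their argument
therefore does not reach other costs, such as quadratic costs.

One would like an equilibrium to exist for every cost function. We show that
there are two obstacles to this, and we find the exact range of each.

The first obstacle is that information can accumulate faster than the entry of
new agents dilutes it. A positive fraction of the population is then perfectly
informed in the steady state, and there is no stationary distribution on finite
numbers of signals. This is ruled out for all costs precisely when the entry
rate $\eta$ is at least
\begin{equation}\label{etalow}
\eta_*=\left(\frac{2c_Lc_H}{c_L+c_H}\right)^2 .
\end{equation}
For $\eta\ge\eta_*$, every convex cost and every concave cost has an equilibrium
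in the sense of DMM. For $\eta<\eta_*$, there is no such equilibrium when search
is cheap. This is so for proportional costs as well, so the theorem of DMM needs
the hypothesis $\eta\ge\eta_*$. Once we add a state for perfectly informed
agents, existence holds at every entry rate.

The second obstacle is congestion. An agent who searches harder may push
well-informed partners past the point at which they reduce their effort. This
can lower the return to search, so that neither of two competing effort levels
is self-confirming. Let
\begin{equation}\label{etahigh}
\eta^*=c_H^2\,\frac{c_H+c_L+\sqrt{(c_H-c_L)(c_H+7c_L)}}{2\,(2c_L-c_H)}
\quad\text{if } c_H<2c_L,
\end{equation}
and let $\eta^*=\infty$ otherwise. We show that for $\eta\ge\eta^*$, raising a
policy to any higher decreasing policy improves information sharing. Every cost
function then has a pure equilibrium, and there is a Pareto-best one. For every
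$\eta<\eta^*$, some continuous increasing cost has no equilibrium in the sense of
DMM. With effort in $[2,3]$, for instance, $\eta_*=5.76$ and
$\eta^*\approx41.05$.

We consider only steady states, and make no claim about convergence to them. As
in the theorem of DMM, the exit utility is any bounded increasing concave
function. The threshold $\eta_*$ is exact for each strictly increasing exit
utility, including the Gaussian one. Our proof that $\eta^*$ cannot be lowered
uses a piecewise linear exit utility, and we do not determine the corresponding
threshold for the Gaussian utility alone.

\section{Related Literature}

Information percolation with exogenous matching rates was analyzed by Duffie and
Manso (2007) and Duffie, Giroux, and Manso (2010). DMM made search effort a
choice, and their Theorem 6.1 is the strongest existence result for their model
that we know of.\footnote{Numbered results of DMM, and our comments on them,
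refer to arXiv:0811.3023. We have not compared them with the text of the journal
version.} We take from DMM the model, the recursion for the stationary measure,
the monotonicity properties of the value function, and the plan of finding a
trigger equilibrium as a fixed point of an increasing map. DMM also observed that
mass can escape to infinity along the dynamics, and gave $\eta\ge c_Lc_H$ as a
sufficient condition to prevent this under a trigger policy. Their Example 4.5
exhibits the congestion effect when $c_L=0$.

Fixed-point arguments for stationary equilibria of large games go back at least
to Jovanovic and Rosenthal (1988). See Adlakha, Johari, and Weintraub (2015) for
unbounded state spaces, and Neumann (2020) for mixed equilibria in continuous
time with finitely many states. Adlakha and Johari (2013) use Tarski's theorem to
obtain extremal equilibria under assumed complementarities. Our fixed-point steps
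are standard in this literature. Most of our work lies in finding exactly when
the distribution of information is tight, and exactly when complementarity holds.

The stationary equation resembles a coagulation equation with a source. Such
equations can also lack stationary solutions; see Lauren\c{c}ot (2020). We do not
use results from that theory.

\section{Model Primitives}

We recall the reduced form of the model, and refer to DMM for its probabilistic
foundations. There is a continuum of agents. An agent's \emph{precision} is the
number $n\in\N=\{1,2,\ldots\}$ of signals that the agent holds. New agents enter
at the proportional rate $\eta>0$, with precisions drawn from a distribution
$\pi$ on $\N$. An agent discounts at the rate $r\ge0$, exits at the rate
$\eta'>0$, and receives $u_n$ on exiting with precision $n$. The function $u$ is
bounded, increasing, and concave. (Monotonicity is weak unless we say otherwise.)
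The Gaussian case, with signal correlation $\rho$, is
$u_n=-(1-\rho^2)/(1+\rho^2(n-1))$.

Each agent chooses an effort $c\in[c_L,c_H]$ at the flow cost $K(c)$. We assume
that $0<c_L<c_H$. If $c_L=0$, existence is trivial, because it is an equilibrium
for nobody to search. A \emph{cost function} is a bounded lower semicontinuous
function $K$ with
\[
K(c_L)=0<K(c),\qquad c>c_L .
\]
Up to a constant, this includes every continuous strictly increasing
function.\footnote{For an arbitrary bounded lower semicontinuous $K$, no effort
below the largest minimizer of $K$ does better than that minimizer, so one may
take it as $c_L$.} Given $(c_L,c_H,\eta)$, an \emph{economy} is a list
$(\pi,u,r,\eta',K)$.

We add a state $\infty$ for perfectly informed agents. Let
$\Nb=\N\cup\{\infty\}$ be the one-point compactification, with
$n+\infty=\infty$ and $u_\infty=\lim_nu_n$. Addition is continuous on $\Nb$.
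Measures on $\Nb$ carry the weak topology, and we write $\nu(f)=\sum_n\nu_nf_n$.

A \emph{policy} is a function $C:\Nb\to[c_L,c_H]$. It is \emph{regular} if
$\lim_nC_n=C_\infty=c_L$. We will see that all optimal policies are regular. The
\emph{trigger policy} $C^N$ equals $c_H$ for $n<N$ and $c_L$ for $n\ge N$. If
precision has the distribution $\mu$ and agents follow $C$, we write
\[
\nu_n=C_n\mu_n,\qquad s=\nu(\Nb)
\]
for the effort-weighted measure and the average effort. An agent with effort $c$
meets partners of precision $m$ at the rate $c\nu_m$. Both parties leave a
meeting with the sum of their precisions.

\section{Stationary Measure}

A \emph{stationary measure} for $C$ is a probability measure $\mu$ on $\Nb$ with
\begin{equation}\label{stat}
0=\eta(\pi-\mu)+\nu*\nu-s\,\nu .
\end{equation}
It is \emph{proper} if $\mu_\infty=0$. The proper stationary measures are those
considered by DMM.

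\begin{lemma}\label{statlemma}
\begin{enumerate}
\item[(i)] Any proper stationary measure, for any policy, satisfies $c_Ls\le\eta$.
\item[(ii)] A regular policy $C$ has a unique stationary measure. Its
effort-weighted measure $\nu^C$ and average effort $s^C$ satisfy
$\nu^C_\infty=(s^C-\eta/c_L)^+$.
\item[(iii)] If $C\le D$ are regular, then either $s^C<s^D$ or $\nu^C=\nu^D$.
\item[(iv)] The map $C\mapsto\nu^C$ is continuous for uniform convergence of
regular policies.
\end{enumerate}
\end{lemma}

Because $s\ge c_L$, part (i) shows that no policy has a proper stationary measure
when $\eta<c_L^2$. Lemma 4.1 of DMM asserts existence for all $\eta$, and so
requires a restriction. (The function whose fixed point is sought there can jump
from below the diagonal to $+\infty$.) The next result gives the exact
restriction.

\begin{prop}\label{proper}
If $\eta\ge\eta_*$, then the stationary measure of every regular policy is proper.
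If $\eta<\eta_*$, then there are $n_0\in\N$ and $\eps_0>0$ such that no policy
with $C_n\ge c_H-\eps_0$ for all $n\le n_0$ has a proper stationary measure.
\end{prop}

We turn to the effect of effort on information sharing. Write $\nu'\succeq\nu$ if
$\nu'(f)\ge\nu(f)$ for every nonnegative bounded increasing $f$ on $\Nb$. The
following extends Proposition 4.3 of DMM to measures that need not be proper. Our
proof is different from theirs.

\begin{prop}\label{trigmono}
For every $\eta>0$ and $N\in\N$, we have $\nu^{C^{N+1}}\succeq\nu^{C^N}$.
\end{prop}

When $\eta\ge\eta^*$, the comparison is not confined to trigger policies.

\begin{prop}\label{genmono}
Suppose that $\eta\ge\eta^*$. If $C\le D$ are regular and $D$ is decreasing, then
$\nu^D\succeq\nu^C$.
\end{prop}

The role of the factor $2$ in \eqref{etahigh} can be seen when meetings are rare.
A meeting removes one well-informed agent, who may have been searching at $c_H$,
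and creates two, who may search only at $c_L$. The dependence on $\eta$ accounts
for the further meetings that these agents would have had. The following example,
which is verified in the appendix, shows that the threshold is exact.

\begin{example}\label{example}
Suppose that $c_L^2<\eta<\eta^*$. There are an effort $c\in(c_L,c_H)$, integers
$k<N$, and an entry distribution with $\pi_1>0$ for which the following holds.
For $1\le j\le N$, let $P^j$ be the policy that equals $c+\delta$ for $n<j$,
equals $c$ for $j\le n<N$, and equals $c_L$ for $n\ge N$. Then, for all
sufficiently small $\delta>0$,
\[
\sum_m\nu^{P^{k+1}}_m\min(m,N-k)\ <\ \sum_m\nu^{P^{k}}_m\min(m,N-k).
\]
\end{example}

\section{Optimality}

Consider an agent who takes as given a measure $\nu$ on $\Nb$ of mass at most
$c_H$. Let $\lambda=r+\eta'$ and $w_n=\eta'u_n/\lambda$. For $g\ge0$, let
\[
H(g)=\max_{c\in[c_L,c_H]}\{cg-K(c)\},
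\]
and let $A(g)$ be the set of maximizers. The function $H$ is strictly increasing,
because $c_L>0$, and $0\le H(g)\le c_Hg$. The correspondence $A$ has nonempty
compact values and a closed graph, and $A(0)=\{c_L\}$. If $g<g'$, then
$\max A(g)\le\min A(g')$. The Hamilton-Jacobi-Bellman equation is
\begin{equation}\label{hjb}
\lambda V_n=\lambda w_n+H(G_n),\qquad G_n=\sum_m\nu_m(V_{n+m}-V_n).
\end{equation}
We compare the marginal gain from search, $G_n$, with
\[
B_n=\sum_m\nu_m(w_{n+m}-w_n).
\]

\begin{lemma}\label{value}
Equation \eqref{hjb} has a unique bounded solution $V$. Moreover:
\begin{enumerate}
\item[(i)] $G_n$ is decreasing in $n$, and
$\dfrac{\lambda}{\lambda+c_H^2}\,B_n\le G_n\le B_n$.
\item[(ii)] $V$ and $G$ are continuous in $\nu$.
\item[(iii)] If $\nu'\succeq\nu$, then the associated solutions satisfy $V'\ge V$
and $G'\ge G$.
\end{enumerate}
\end{lemma}

By the martingale verification argument (DMM, Lemma 5.1), $V$ is the value
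function, and any effort process that stays in $A(G_n)$ while precision is $n$ is
optimal. Conversely, if a policy $C$ is optimal from every initial precision, then
its value $V$ satisfies $\lambda V_n=\lambda w_n+C_nG_n-K(C_n)$, so
$C_n\in A(G_n)$. By part (i), every optimal effort at precision $n$ is at most
\[
\hat c_n=\max A\bigl(c_H(w_\infty-w_n)\bigr).
\]
This bound decreases to $\hat c_\infty=c_L$, so optimal policies are regular.

\section{Equilibrium}

An \emph{equilibrium} is a policy $C$ with a stationary measure such that the
associated gains satisfy
\[
\min A(G_n)\le C_n\le\max A(G_n),\qquad n\in\Nb.
\]
It is \emph{pure} if $C_n\in A(G_n)$ for all $n$, and \emph{proper} if its
stationary measure is proper. Every equilibrium policy is regular, so its
stationary measure is unique. The equilibria of DMM are the proper pure
equilibria.\footnote{If optimality were required only where $\mu_n>0$, one could
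redefine $C$ at the other precisions without changing $\nu$. Our nonexistence
results therefore also hold under that weaker requirement.}

An equilibrium that is not pure is implemented by lotteries. Write $C_n$ as the
mean of a distribution $\alpha$ on the two optimal efforts $\min A(G_n)$ and
$\max A(G_n)$. An agent who arrives at precision $n$ draws the effort $c$ with
probability $\alpha(c)(\eta+cs)/(\eta+C_ns)$, and keeps it until the next meeting.
The total inflow to precision $n$ is $(\eta+C_ns)\mu_n$, and the fraction of agents
in state $(n,c)$ is depleted at the rate $\eta+cs$. The stationary fraction in
that state is thus $\alpha(c)\mu_n$, as required.

We say that $K$ \emph{lies above its chord} if
$K(c)\ge K(c_H)(c-c_L)/(c_H-c_L)$ for all $c$. Proportional and concave costs have
this property. Our main results are the next three theorems.

\begin{theorem}\label{exist}
For every $\eta>0$, every economy has an equilibrium with a decreasing policy.
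If $K$ is convex, then this equilibrium is pure. If $K$ lies above its chord,
then some trigger policy is a pure equilibrium.
\end{theorem}

\begin{theorem}\label{low}
If $\eta\ge\eta_*$, then every equilibrium is proper. In particular, a proper pure
equilibrium exists whenever $K$ is convex or lies above its chord.

If $\eta<\eta_*$, take any economy with $u$ strictly increasing, and replace $K$
by $\eps K$. For all sufficiently small $\eps>0$ there is no proper equilibrium,
pure or not.
\end{theorem}

\begin{theorem}\label{high}
Every economy has a proper pure equilibrium if and only if $\eta\ge\eta^*$. More
precisely:
\begin{enumerate}
\item[(i)] If $\eta\ge\eta^*$, then every economy has a greatest equilibrium $C^+$.
It is proper, pure, and decreasing. At every precision, its effort and its value
are at least those of any other equilibrium.
\item[(ii)] If $c_L^2<\eta<\eta^*$, then there is an economy with a continuous
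strictly increasing cost that has no pure equilibrium, proper or not.
\end{enumerate}
\end{theorem}

The remaining case of the equivalence, $\eta\le c_L^2$, is covered by
Theorem~\ref{low}, since $c_L^2<\eta_*$.

In the economy built for part (ii), only three effort levels can be optimal. This
is the fewest possible. If only $c_L$ and $c_H$ matter, then $K$ lies above its
chord and Theorem~\ref{exist} gives a pure equilibrium.

\section{Policy Interventions}

DMM show that a subsidy raises equilibrium effort when costs are proportional.
Above the threshold $\eta^*$, the shape of the cost does not matter for this
conclusion. A subsidy at the rate $\zeta\ge0$, financed by a lump-sum tax, changes
the normalized cost to $K^\zeta(c)=K(c)-\zeta(c-c_L)$.

\begin{prop}\label{subsidy}
Suppose that $\eta\ge\eta^*$ and that $K^\zeta$ is still a cost function. Then the
subsidy raises the greatest equilibrium policy, and raises its effort-weighted
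measure in the order $\succeq$.
\end{prop}

\appendix
\bigskip
\centerline{\Large\bf Appendices}

\section{Proofs for Section 4: Stationary Measure}

\subsection{Existence and properness}

Let $a=\nu(\N)$. At a finite precision, \eqref{stat} is the recursion
\begin{equation}\label{rec}
\Bigl(\frac{\eta}{C_n}+s\Bigr)\nu_n=\eta\pi_n+\sum_{j=1}^{n-1}\nu_j\nu_{n-j}.
\end{equation}
Since $(\nu*\nu)_\infty=s^2-a^2=\nu_\infty(s+a)$, the equation at $\infty$ is
\begin{equation}\label{infty}
\mu_\infty\,(C_\infty a-\eta)=0 .
\end{equation}
For $0<x<1$, let $\hat\nu(x)=\sum_{n\in\N}\nu_nx^n$, and define $\hat\pi$ likewise.

\begin{proof}[Proof of Lemma \ref{statlemma}]
Suppose that $\mu$ is proper, and integrate $f_n=1-x^n$ against \eqref{stat}.
Because $f_{i+j}-f_i=x^if_j$,
\[
\eta\mu(f)=\eta\pi(f)+\hat\nu(x)\,\nu(f)\ \ge\ \hat\nu(x)\,c_L\,\mu(f).
\]
Dividing by $\mu(f)>0$ and letting $x\uparrow1$ proves (i).

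Now let $C$ be regular, so that it is continuous on $\Nb$. The map
\[
\mu\ \mapsto\ \frac{\eta\pi+\nu*\nu+(c_H^2-sC)\mu}{\eta+c_H^2}
\]
sends the compact convex set of probability measures on $\Nb$ continuously into
itself. By the Schauder-Tychonoff theorem it has a fixed point, which is a
stationary measure. If a stationary measure has $\mu_\infty>0$, then
$a=\eta/c_L<s$ by \eqref{infty}. If $\mu_\infty=0$, then $a=s\le\eta/c_L$ by (i).
In either case
\begin{equation}\label{amin}
a=\min(s,\eta/c_L),
\end{equation}
which is the formula in (ii).

Let $C\le D$ be regular, and let $(\nu,s,a)$ and $(\nu',s',a')$ come from any of
their respective stationary measures. Suppose that $s'\le s$. Induction in
\eqref{rec} gives $\nu'_n\ge\nu_n$ for all finite $n$, whereas \eqref{amin} gives
$a'\le a$. Hence $\nu'_n=\nu_n$ for all finite $n$. At the least $n$ with
$\pi_n>0$, \eqref{rec} now gives $\eta/D_n+s'=\eta/C_n+s$. This forces $s'=s$, and
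so $\nu'=\nu$. This proves (iii), and taking $D=C$ proves uniqueness.

Finally, if $C^i\to C$ uniformly, then every limit point of the associated
stationary measures solves \eqref{stat} for $C$. Compactness and uniqueness give
(iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proper}]
Note that $\eta\ge\eta_*$ is equivalent to
\begin{equation}\label{hm}
\frac{\eta}{c_L}+\frac{\eta}{c_H}\ \ge\ 2\sqrt\eta .
\end{equation}
Suppose that $\eta\ge\eta_*$ and that a regular policy has $\mu_\infty>0$. Then
$s>a=\eta/c_L>\sqrt\eta$, because $\eta>c_L^2$. We can therefore choose
$x\in(0,1)$ with $\hat\nu(x)=\sqrt\eta$. By \eqref{rec},
\[
\Bigl(\frac{\eta}{c_H}+s\Bigr)\hat\nu(x)\le\eta\hat\pi(x)+\hat\nu(x)^2\le2\eta .
\]
Thus $\eta/c_H+s\le2\sqrt\eta$. Since $s>\eta/c_L$, this contradicts \eqref{hm}.

If the conclusion of the second statement fails, there are policies $C^i$ with
proper stationary measures such that $C^i_n\to c_H$ for each finite $n$. By
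Lemma~\ref{statlemma}(i), we may assume that their average efforts converge to
some $s\le\eta/c_L$. By \eqref{rec}, each $\nu^i_n$ then converges to some $\nu_n$,
and
\[
(\eta/c_H+s)\nu_n=\eta\pi_n+\sum_{j=1}^{n-1}\nu_j\nu_{n-j}.
\]
By Fatou's lemma, $a=\sum_{n\in\N}\nu_n$ is finite. Summing gives
$(\eta/c_H+s)a=\eta+a^2$. Hence $\eta/c_H+s=\eta/a+a\ge2\sqrt\eta$, which implies
\eqref{hm}.
\end{proof}

\subsection{A comparison identity}

Fix regular policies $C\le D$, with effort-weighted measures $\nu,\nu'$ and average
efforts $s,s'$. If $s=s'=\eta/c_L$, then $\nu=\nu'$ by
Lemma~\ref{statlemma}(iii), so we exclude this case. Let $\bar s=(s+s')/2$, and let
$p$ be the restriction of $(\nu+\nu')/2$ to $\N$. For bounded sequences $h$ on
$\N$, define
\[
(\cL h)_n=\sigma_nh_n-2\sum_{j\in\N}p_jh_{n+j},\qquad
\sigma_n=\frac{\eta}{D_n}+\bar s .
\]
By \eqref{amin},
\[
\lim_n\sigma_n-2p(\N)=\tfrac12\bigl(|s-\eta/c_L|+|s'-\eta/c_L|\bigr)>0 .
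\]
The equation $\cL h=f$ can therefore be solved by contraction on a tail
$\{n\ge n_1\}$, and then by backward recursion. So $\cL$ is invertible, and
$\cL^{-1}$ preserves nonnegativity.

Let $f$ be increasing on $\Nb$, with $0\le f\le f_\infty=1$. Define
\[
\varphi=\cL^{-1}f,\qquad\psi=\cL^{-1}1,\qquad
\theta=\frac{p(\varphi)}{1+p(\psi)},\qquad h=\varphi-\theta\psi .
\]
Then $0\le\varphi\le\psi$ and $0\le\theta<1$. Also, $\cL h=f-\theta$ and
$p(h)=\theta$.

\begin{lemma}\label{dual}
With $e_n=\eta\nu_n(1/C_n-1/D_n)\ge0$, we have
\[
\nu'(f)-\nu(f)=\sum_{n\in\N}e_nh_n+(1-\theta)(\nu'_\infty-\nu_\infty).
\]
The last term is nonnegative.
\end{lemma}

\begin{proof}
Let $\Delta=\nu'-\nu$. Subtracting the two recursions \eqref{rec} gives
\[
\sigma_n\Delta_n-2\sum_{j=1}^{n-1}p_j\Delta_{n-j}+(s'-s)p_n=e_n,\qquad n\in\N.
\]
Multiply by $h_n$ and sum. All series converge absolutely, and we obtain
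\[
\sum_{n\in\N}e_nh_n=\sum_{n\in\N}\Delta_n(f_n-\theta)+\theta(s'-s)
=\sum_{n\in\N}\Delta_nf_n+\theta\Delta_\infty .
\]
This is the stated identity. By Lemma~\ref{statlemma}(ii) and (iii),
$\Delta_\infty\ge0$.
\end{proof}

To prove that $\nu'\succeq\nu$, it thus suffices to show, for every such $f$, that
$h_n\ge0$ wherever $C_n<D_n$. Below we set $f_0=0$.

\subsection{Monotonicity of the stationary measure}

\begin{proof}[Proof of Proposition \ref{trigmono}]
Take $C=C^N$ and $D=C^{N+1}$. We must show that $h_N\ge0$. For $n\ge0$, let
\[
R_n=f_n-\theta+2\sum_jp_jh_{n+j}.
\]
Then $R_0=\theta\ge0$, and $h_n=R_n/\sigma_n$ for $n\ge1$. The sequence $\sigma_n$
is constant for $n\le N$, and equals a larger constant for $n\ge N+1$. On
$\{n\ge N+1\}$, the contraction that defines $h$ preserves monotonicity, so $h$ is
increasing there. Hence $R_N\le R_{N+1}$.

Suppose that $R_N<0$. Then
$h_N=R_N/\sigma_N\le R_N/\sigma_{N+1}\le h_{N+1}$. We proceed by backward
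induction. Let $0\le n<N$, and suppose that $h_i\le h_{N+1}$ for $n<i\le N$. Then
$h_{n+j}\le h_{N+j}$ for all $j\ge1$, so $R_n\le R_N$. If $n\ge1$, this gives
$h_n\le h_N\le h_{N+1}$, and the induction continues. It ends with $R_0\le R_N<0$,
a contradiction.
\end{proof}

For the next two proofs, let
\[
\Psi(z)=z+\frac{2(1-z)}{1+z},\qquad0\le z\le1 .
\]
This function decreases strictly from $2$ to $1$. Solving a quadratic inequality
shows that
\begin{equation}\label{psi}
\eta\ge\eta^*\quad\Longleftrightarrow\quad
\eta>c_H^2\ \text{ and }\ \frac{c_H}{c_L}\le\Psi\Bigl(\frac{c_H^2}{\eta}\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{genmono}]
Since $\eta>c_H^2>\eta_*$, both stationary measures are proper, and
$p(\N)=\bar s\le c_H$. Let
\[
q_n=\frac{\eta}{D_n}-\bar s,\qquad q_0=q_-=\frac{\eta}{c_H}-\bar s>0,\qquad
q_+=\frac{\eta}{c_L}-\bar s .
\]
Then $q_n$ is increasing, $q_-\le q_n\le q_+$, and $\sigma_n=q_n+2\bar s$. We show
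that $h_y\ge0$ for every $y\ge1$.

\smallskip\noindent\emph{Step 1: a bound on $p(\varphi)$.} Let
\[
\Lambda=\sup_{1\le x\le y}\Bigl(\varphi_x-\frac{q_+}{q_x}\varphi_y\Bigr)^+<\infty .
\]
For $0\le x\le y$ and $y,j\ge1$, we claim that
\begin{equation}\label{pair}
\varphi_{x+j}\le\Lambda+\frac{q_+}{q_y}\,\varphi_{y+j}
+\Bigl(\frac{q_+}{q_x}-\frac{q_+}{q_y}\Bigr)\varphi_y .
\end{equation}
If $x+j\ge y$, this follows from the definition of $\Lambda$ at the pair
$(x+j,y+j)$, because $q_{x+j}\ge q_y\ge q_x$. If $x+j<y$, the pairs $(x+j,y)$ and
$(x+j,y+j)$ give
$\varphi_{x+j}\le\Lambda+(q_+/q_x)\min(\varphi_y,\varphi_{y+j})$, which again
implies \eqref{pair}.

Multiply \eqref{pair} by $2p_j$, sum over $j$, and add the inequality
$f_x\le(q_+/q_y)f_y$. Using $(\cL\varphi)_y=f_y$, we get
\begin{equation}\label{key}
f_x+2\sum_jp_j\varphi_{x+j}\ \le\ 2\bar s\Lambda+\frac{q_+}{q_x}(q_x+2\bar s)\,\varphi_y .
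\end{equation}
For $x\ge1$, the left side is $(q_x+2\bar s)\varphi_x$. It follows that
$\Lambda\le2\bar s\Lambda/(q_-+2\bar s)$, so $\Lambda=0$. Taking $x=0$ in
\eqref{key} now gives
\begin{equation}\label{pphi}
p(\varphi)\le\frac{q_+(q_-+2\bar s)}{2q_-}\,\varphi_y .
\end{equation}

\noindent\emph{Step 2: a bound on $p(\psi)$.} The sequence $\psi$ is the fixed
point of the contraction $\xi\mapsto(1+2\sum_jp_j\xi_{n+j})/\sigma_n$. This map
preserves nonnegative decreasing sequences, so $\psi$ is decreasing. Therefore
$(q_y+2\bar s)\psi_y$ is at most $1+2\bar s\psi_y$, and also at most $1+2p(\psi)$.
The first bound gives $q_y\psi_y\le1$. Adding this to the second gives
\begin{equation}\label{ppsi}
1+p(\psi)\ge(q_y+\bar s)\psi_y\ge\frac{\eta}{c_H}\psi_y .
\end{equation}

\noindent\emph{Step 3.} Let $z=c_H\bar s/\eta\le c_H^2/\eta<1$. By \eqref{pphi} and
\eqref{ppsi},
\[
\theta\psi_y\ \le\ \frac{c_H}{\eta}\,p(\varphi)\ \le\
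\frac{(c_H/c_L-z)(1+z)}{2(1-z)}\,\varphi_y .
\]
The last coefficient is at most $1$ exactly when $c_H/c_L\le\Psi(z)$. This holds by
\eqref{psi}, because $\Psi$ is decreasing. Hence $h_y\ge0$.
\end{proof}

\subsection{Failure of monotonicity}

\begin{proof}[Proof of Example \ref{example}]
Choose $c\in(c_L,c_H)$ with
\begin{equation}\label{choice}
c^2<\eta,\qquad c/c_L>\Psi(c^2/\eta).
\end{equation}
If $\eta>c_H^2$, any $c$ close to $c_H$ will do, by \eqref{psi}. Otherwise, any $c$
just below $\sqrt\eta$ will do, since $\sqrt\eta>c_L$ and $\Psi(1)=1$. For a large
integer $k$, let
\[
L=k^3,\qquad N=L+k,\qquad\pi_1=1-1/k,\qquad\pi_L=1/k,\qquad f_n=\min(n/L,1).
\]
We first take $\delta=0$, so that $C=D$ is the policy equal to $c$ below $N$ and to
$c_L$ from $N$ on. Its stationary measure is proper, because $c_Ls\le c^2<\eta$, and
so $p=\nu$. We will show that $h_k<0$ for large $k$. In this proof let
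\[
q_-=\eta/c-s\ \ge\ \eta/c-c>0,\qquad q_+=\eta/c_L-s,
\]
and let $q_n$ equal $q_-$ for $0\le n<N$ and $q_+$ for $n\ge N$. The constants in
$O(\cdot)$ depend only on $c_L$, $c$, and $\eta$.

\smallskip\noindent\emph{Step 1: estimates of $\nu$.} For bounded $g\ge0$,
\eqref{rec} and the inequality $\eta/C_n+s\ge q_-+2s$ give
\begin{equation}\label{test}
q_-\,\nu(g)\le\eta\pi(g)+\sum_{i,j}\nu_i\nu_j\,(g_{i+j}-g_i-g_j).
\end{equation}
Let $M=\sum_{n<L}n\nu_n$ and $\beta=\sum_{n\ge L}\nu_n$. The functions
$n1_{\{n<L\}}$ and $f$ are subadditive, so \eqref{test} gives $M=O(1)$ and
$\beta\le\nu(f)=O(1/k)$. In the other direction, \eqref{rec} gives
\begin{equation}\label{betalow}
\beta\ge\nu_L\ge\frac{\eta}{k(\eta/c+c)} .
\end{equation}
Moreover $c\ge s\ge c(1-\beta/c_L)$, so $s\to c$ as $k\to\infty$.

Next take $g_n=\min\{1,(n-L)^+/k\}$, for which $\pi(g)=0$. If $i\ge L$, then
$g_{i+j}-g_i\le\min(1,j/k)$. If $i,j<L$, then $g_{i+j}\le(i+j)/L$. Thus
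\[
q_-\,\nu(g)\le2\beta(M/k+\beta)+2sM/L=O(k^{-2}).
\]
Consequently $\beta'=\sum_{L\le n<L+k/2}\nu_n$ satisfies
$\beta'\ge\beta-2\nu(g)=\beta-O(k^{-2})$.

\smallskip\noindent\emph{Step 2: estimates of $\varphi$ and $\psi$.} Extend
$\varphi$ to $0$ by $\varphi_0=2\nu(\varphi)/(q_-+2s)$. Let $X$ be a compound Poisson
process, started at $0$, with jumps of size $j$ at the rate $2\nu_j$. For $x\ge0$ we
have $q_x\varphi_x=f_x+2\sum_j\nu_j(\varphi_{x+j}-\varphi_x)$, and therefore
\[
\varphi_x=E\int_0^\infty\exp\Bigl(-\int_0^tq_{x+X_\tau}\,d\tau\Bigr)f_{x+X_t}\,dt .
\]
The same formula with $f$ replaced by $1$ gives $\psi_x$ for $x\ge1$. In particular,
$\psi\le1/q_-$. Call a jump \emph{large} if its size is at least $L$. Large jumps
arrive at the rate $2\beta$. The sum $S_t$ of the other jumps up to time $t$ is
independent of them, and has mean $2Mt$.

Start from $x=k$. Before the first large jump, the integrand is at most
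$e^{-q_-t}(k+S_t)/L$. After that jump the state is at least $N$, where $q=q_+$. Hence
\[
\varphi_k\le\frac{2\beta}{q_-q_+}+O(k^{-2}).
\]
Since $k+X_t<N$ exactly when $X_t<L$, Markov's inequality gives
\[
\psi_k\ge\int_0^\infty e^{-q_-t}\,(1-2\beta t-2Mt/L)\,dt=\frac1{q_-}-O(k^{-1}).
\]
Now start from $x=0$. Suppose that there is exactly one large jump by time $t$, that
its size is less than $L+k/2$, and that $S_t\le k/2$. Then $L\le X_t<N$. This event
has probability at least $2\beta't\,(1-2\beta t-4Mt/k)$. Hence
\[
\varphi_0\ge\int_0^\infty e^{-q_-t}\,2\beta't\,(1-2\beta t-4Mt/k)\,dt
=\frac{2\beta}{q_-^2}-O(k^{-2}).
\]

\noindent\emph{Step 3: the sign of $h_k$.} We have
$\nu(\varphi)=(q_-+2s)\varphi_0/2$ and $1+\nu(\psi)\le(q_-+s)/q_-$. The estimates of
Step 2 therefore give
\[
h_k=\varphi_k-\theta\psi_k\le\frac{\beta}{q_-}
\left[\frac2{q_+}-\frac{q_-+2s}{q_-(q_-+s)}\right]+O(k^{-2}).
\]
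With $z=c^2/\eta$, the bracket converges as $k\to\infty$ to
\[
\frac c\eta\left[\frac{2}{c/c_L-z}-\frac{1+z}{1-z}\right],
\]
which is negative by \eqref{choice}. By \eqref{betalow}, $h_k<0$ for large $k$. Fix
such a $k$.

\smallskip\noindent\emph{Step 4: small $\delta$.} Take $C=P^k$ and $D=P^{k+1}$, with
$c+\delta<\min(c_H,\sqrt\eta)$. Both stationary measures are proper. As
$\delta\to0$, both effort-weighted measures converge to $\nu$, by
Lemma~\ref{statlemma}(iv). The convergence is in $\ell^1$, because $\nu_\infty=0$.
Thus $\cL$ converges in norm to the invertible operator used above, and $h_k<0$
persists for small $\delta$. Since $\pi_1>0$, every finite precision has positive
mass. So $e_k>0$, while $e_n=0$ for $n\ne k$. Lemma~\ref{dual} gives
$\nu^D(f)<\nu^C(f)$, which is the claim, as $L=N-k$.
\end{proof}

\section{Proofs for Section 5: Optimality}

\begin{proof}[Proof of Lemma \ref{value}]
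Let $s\le c_H$ be the mass of $\nu$. Equation \eqref{hjb} says that $V=T_\nu V$, where
\[
(T_\nu V)_n=\frac{1}{\lambda+c_H^2}\Bigl(\lambda w_n+\max_c\Bigl\{(c_H^2-cs)V_n
+c\sum_m\nu_mV_{n+m}-K(c)\Bigr\}\Bigr).
\]
Since $cs\le c_H^2$, this operator is order preserving, and is a contraction of
modulus $c_H^2/(\lambda+c_H^2)$ on bounded functions. It preserves continuous
functions on $\Nb$, and it preserves increasing functions. Writing $V=w+W$, we have
\[
(T_\nu V-w)_n=\frac{1}{\lambda+c_H^2}\max_c\Bigl\{(c_H^2-cs)W_n
+c\sum_m\nu_mW_{n+m}+cB_n-K(c)\Bigr\}.
\]
By concavity, $B_n$ is decreasing, so $T_\nu$ also preserves the property that $W$
is decreasing. Iterating from $w$, we see that the unique fixed point $V$ is
continuous and increasing, and that $W=V-w$ is decreasing.

It follows that $G\ge0$. Since $\lambda W=H(G)$ and $H$ is strictly increasing, $G$
is decreasing, and $0\le W\le c_HG/\lambda$. The identity
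$G_n=B_n+\sum_m\nu_m(W_{n+m}-W_n)$ now gives
$B_n-c_H^2G_n/\lambda\le G_n\le B_n$. This proves (i).

The function $(n,m)\mapsto V_{n+m}$ is continuous on the compact space $\Nb^2$. Thus
$\nu^i\to\nu$ implies that $T_{\nu^i}V\to T_\nu V=V$ uniformly. The contraction
modulus does not depend on $\nu$, so the fixed points converge uniformly to $V$.
This proves (ii).

The function $m\mapsto V_{n+m}-V_n$ is nonnegative and increasing. Hence
$\nu'\succeq\nu$ implies $T_{\nu'}V\ge T_\nu V=V$, and iteration gives $V'\ge V$. By
\eqref{hjb}, $H(G')\ge H(G)$, so $G'\ge G$.
\end{proof}

\section{Proofs for Sections 6 and 7: Equilibrium}

Let $\cC$ be the set of decreasing policies with $c_L\le C_n\le\hat c_n$ for all $n$.
It is a complete lattice, and is convex and compact in the product topology. Because
$\hat c_n\to c_L$, its members are regular, and pointwise convergence in $\cC$ is
uniform. For a regular policy $C$, let $G^C$ be the gain associated with $\nu^C$, and
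define
\[
F(C)_n=\max A(G^C_n).
\]
By Lemma~\ref{value}(i), $F(C)\in\cC$.

We use two fixed-point theorems. A correspondence from a nonempty compact convex
subset of a locally convex Hausdorff space to itself has a fixed point if it has
nonempty convex values and a closed graph (Fan (1952), Glicksberg (1952)). An
increasing map $F$ of a complete lattice to itself has a greatest fixed point, which
is above every $D$ with $D\le F(D)$ (Tarski (1955)).

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{exist}]
For $C\in\cC$, let
\[
\Gamma(C)=\{D\in\cC:\ \min A(G^C_n)\le D_n\le\max A(G^C_n)\text{ for all }n\}.
\]
This set is convex and contains $F(C)$. By Lemmas \ref{statlemma}(iv) and
\ref{value}(ii), $G^C_n$ is continuous in $C$. Since $A$ has a closed graph, so does
$\Gamma$. A fixed point of $\Gamma$ is an equilibrium with a decreasing policy. If $K$
is convex, then each $A(g)$ is an interval, so the equilibrium is pure.

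Suppose that $K$ lies above its chord, whose slope is $\kappa=K(c_H)/(c_H-c_L)>0$.
Then $c_H\in A(g)$ for $g\ge\kappa$, and $c_L\in A(g)$ for $g<\kappa$. Let
\[
\overline N=\min\{n:c_H(w_\infty-w_n)<\kappa\},\qquad
\tau(N)=\min\{n:G_n^{C^N}<\kappa\}.
\]
By Lemma~\ref{value}(i), $\tau(N)\le\overline N$, and $C^{\tau(N)}$ is optimal given
$\nu^{C^N}$. By Proposition~\ref{trigmono} and Lemma~\ref{value}(iii), $\tau$ is
increasing. It therefore has a fixed point $N$ in $\{1,\ldots,\overline N\}$, and
$C^N$ is a pure equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
The first part follows from Proposition~\ref{proper} and Theorem~\ref{exist}. For the
second, Lemma~\ref{value}(i) shows that in any equilibrium, for finite $n$,
\[
G_n\ge\gamma_n=\frac{\lambda c_L(w_{n+1}-w_n)}{\lambda+c_H^2}>0 .
\]
This bound does not depend on the cost. Under the cost $\eps K$, an optimal effort
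$c$ does at least as well as $c_H$, so $(c_H-c)G_n\le\eps K(c_H)$. Thus
$C_n\ge c_H-\eps K(c_H)/\gamma_n$. For small $\eps$, we have $C_n\ge c_H-\eps_0$ for
all $n\le n_0$, and Proposition~\ref{proper} rules out a proper stationary measure.
\end{proof}

\subsection{Pure equilibria for arbitrary costs}

\begin{proof}[Proof of Theorem \ref{high}(i)]
By Proposition~\ref{genmono} and Lemma~\ref{value}(iii), $F$ is increasing on $\cC$.
Its greatest fixed point $C^+$ is a pure equilibrium. It is proper because
$\eta^*>\eta_*$.

Let $C$ be any equilibrium, not necessarily pure or decreasing, and let $D=F(C)$.
Then $C\le D\in\cC$. Proposition~\ref{genmono} requires only the larger policy to be
decreasing, so $\nu^D\succeq\nu^C$. Hence $F(D)\ge F(C)=D$, and so $C\le D\le C^+$.
Applying Proposition~\ref{genmono} once more gives $\nu^{C^+}\succeq\nu^C$, and
Lemma~\ref{value}(iii) compares the values.
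\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(ii)]
Take $c$, $k$, $N$, and $\pi$ from Example~\ref{example}. Let $u_n=2\min(n,N)$ and
$r=\eta'=\lambda/2$, with $\lambda$ to be chosen. Then $w_n=\min(n,N)$. For a regular
policy $C$, the quantity
\[
B^C_n=\sum_m\nu^C_m\min\{m,(N-n)^+\}
\]
does not depend on $\lambda$ or on $K$. Let $P$ denote the policy of the example when
$\delta=0$. For $n<N$, we have $B^P_n-B^P_{n+1}=\sum_{m\ge N-n}\nu^P_m>0$.

Let $\cF_\delta$ be the finite set of policies that take values in $\{c,c+\delta\}$
for $n<N$ and equal $c_L$ for $n\ge N$. As $\delta\to0$, we have $B^C_n\to B^P_n$
uniformly over $C\in\cF_\delta$, by Lemma~\ref{statlemma}(iv). Together with
Example~\ref{example}, this allows us to fix a small $\delta>0$ and a number
$\kappa>0$ such that
\begin{equation}\label{strict}
B_k^{P^{k+1}}<\kappa<B_k^{P^k},\qquad
B^C_n>\kappa\ \ (n<k),\qquad B^C_n<\kappa\ \ (n>k),
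\end{equation}
for all $C\in\cF_\delta$. By Lemma~\ref{value}(i), we can fix $\lambda\ge c_H^2$ so
large that \eqref{strict} holds with $G$ in place of $B$, whatever the cost function.
The same lemma shows that, for every regular policy,
\begin{equation}\label{range}
c_L/2\le G_n<c_HN\quad(n<N),\qquad G_n=0\quad(n\ge N).
\end{equation}

Choose $0<\kappa_0<\min(\kappa,c_L/2)$. Let $K$ be continuous and strictly
increasing, with
\[
K(c_L)=0,\qquad K(c)=\kappa_0(c-c_L),\qquad K(c+\delta)=K(c)+\kappa\delta .
\]
We take $K$ to be strictly concave on each of $[c_L,c]$ and $[c,c+\delta]$, and linear
with slope $c_HN$ on $[c+\delta,c_H]$. Then $A(g)=\{c\}$ for $\kappa_0<g<\kappa$,
$A(\kappa)=\{c,c+\delta\}$, and $A(g)=\{c+\delta\}$ for $\kappa<g<c_HN$.

By \eqref{range}, any pure equilibrium $C$ belongs to $\cF_\delta$. By
\eqref{strict}, $C_n=c+\delta$ for $n<k$, and $C_n=c$ for $k<n<N$. So $C$ is $P^k$ or
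$P^{k+1}$. Under $P^k$, effort at precision $k$ is $c$, but $G_k>\kappa$ makes
$c+\delta$ the only optimal choice. Under $P^{k+1}$, that effort is $c+\delta$, but
$G_k<\kappa$ makes $c$ the only optimal choice. There is thus no pure equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subsidy}]
Mark the objects of the subsidized economy with $\zeta$. We have
$H^\zeta(g)=H(g+\zeta)-\zeta c_L$ and $A^\zeta(g)=A(g+\zeta)$. Fix $\nu=\nu^{C^+}$.
Since $K^\zeta\le K$, we have $V^\zeta\ge V$. By \eqref{hjb},
$H(G^\zeta+\zeta)\ge H^\zeta(G^\zeta)\ge H(G)$, so $G^\zeta+\zeta\ge G$. Hence
$F^\zeta(C^+)\ge F(C^+)=C^+$, and in particular $C^+\in\cC^\zeta$. By Tarski's
theorem, the greatest equilibrium of the subsidized economy is at least $C^+$.
Proposition~\ref{genmono} compares the effort-weighted measures.
\end{proof}

\bigskip
\centerline{\large\bf References}
\begingroup
\parindent=0pt\parskip=8pt

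Adlakha, Sachin, and Ramesh Johari. 2013. ``Mean Field Equilibrium in Dynamic Games
with Strategic Complementarities.'' {\it Operations Research}, {\bf 61:} 971--989.
arXiv:1011.5677.

Adlakha, Sachin, Ramesh Johari, and Gabriel Weintraub. 2015. ``Equilibria of Dynamic
Games with Many Players: Existence, Approximation, and Market Structure.''
{\it Journal of Economic Theory}, {\bf 156:} 269--316. arXiv:1011.5537.

Duffie, Darrell, Gaston Giroux, and Gustavo Manso. 2010. ``Information Percolation.''
{\it American Economic Journal: Microeconomics}, {\bf 2:} 100--111.

Duffie, Darrell, Semyon Malamud, and Gustavo Manso. 2009. ``Information Percolation
with Equilibrium Search Dynamics.'' {\it Econometrica}, {\bf 77:} 1513--1574.
arXiv:0811.3023.

Duffie, Darrell, and Gustavo Manso. 2007. ``Information Percolation in Large
Markets.'' {\it American Economic Review Papers and Proceedings}, {\bf 97:} 203--209.

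Fan, Ky. 1952. ``Fixed-Point and Minimax Theorems in Locally Convex Topological
Linear Spaces.'' {\it Proceedings of the National Academy of Sciences}, {\bf 38:}
121--126.

Glicksberg, Irving. 1952. ``A Further Generalization of the Kakutani Fixed Point
Theorem, with Application to Nash Equilibrium Points.'' {\it Proceedings of the
American Mathematical Society}, {\bf 3:} 170--174.

Jovanovic, Boyan, and Robert Rosenthal. 1988. ``Anonymous Sequential Games.''
{\it Journal of Mathematical Economics}, {\bf 17:} 77--87.

Lauren\c{c}ot, Philippe. 2020. ``Stationary Solutions to Smoluchowski's Coagulation
Equation with Source.'' arXiv:2006.15879.

Neumann, Berenice Anne. 2020. ``Stationary Equilibria of Mean Field Games with Finite
State and Action Space.'' {\it Dynamic Games and Applications}, {\bf 10:} 845--871.
arXiv:1901.08803.

Tarski, Alfred. 1955. ``A Lattice-Theoretical Fixpoint Theorem and Its Applications.''
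{\it Pacific Journal of Mathematics}, {\bf 5:} 285--309.

\endgroup
\end{document}
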